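\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[How unexpected can a hypersurface be?]{How unexpected can a hypersurface be?\\ Uniform bounds for all reduced subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be any reduced subscheme in characteristic zero. We show that the Hilbert function of $X$ alone controls its unexpected hypersurfaces, in every degree and for every multiplicity, with constants depending only on $n$. Let $h=h_X(t)$, and let $D$ be the dimension of the space of forms of degree $t$ with multiplicity $m$ at a general point. If $h/D$ is large, no such form vanishes on $X$. If $h/D$ is small, $X$ imposes all but a small fraction of the expected $h$ conditions. For $n\ge3$ and fixed $t-m$ we find the exact order of magnitude of the largest possible deficiency. These results follow from a theorem on finite sets, which also shows that a general projection of $N$ points to $\PP^k$, $k\geq 2$, increases their regularity by $O(N^{1/k})$.
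\end{abstract}

\maketitle

\section{Introduction}

Counting constants gives a first estimate for the dimension of a linear system, and much of interpolation theory asks when that estimate is right. For general fat points in the plane, the SHGH Conjecture predicts the answer. Cook, Harbourne, Migliore and Nagel \cite{CHMN} proposed studying the ways in which the estimate can fail, by imposing one general fat point on the forms through a special set of points. Failures have since been found for root systems and for curves \cite{HMNT}, for grids and other sets which project to complete intersections \cite{CM, CFF}, and by means of syzygies \cite{MT}; see \cite{HMN} for a survey.

Much less is known about what \emph{cannot} happen. In the plane, when degree and multiplicity differ by one, the splitting type of the dual line arrangement governs the problem \cite{CHMN}, and Trok \cite{Tr} bounded the number of points linearly in the degree of the unexpected curve. In arbitrary dimension, Favacchio, Guardo, Harbourne and Migliore \cite{FGHM} measured the failure by their $AV$ sequences, and showed that these are shifted $O$-sequences. They asked how large the failure is, how long it lasts, and how much of it the Hilbert function can see. Here we give bounds for all three questions which hold for every reduced subscheme, with no hypothesis on its dimension, singularities or position.

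To state them, let $X\subset\PP^n$ be reduced, let $P$ be a general point, let $t\ge m\ge1$, and put
\[
j=t-m,\qquad h=h_X(t),\qquad D=\dim[I_P^m]_t .
\]
One expects $X$ to impose $\min\{h,D\}$ conditions on $[I_P^m]_t$. If the actual number $\rho$ is smaller, then $X$ \emph{admits an unexpected hypersurface} of degree $t$ for multiplicity $m$. The difference $h-\rho$ is the number $AV_{X,j}(m)$ of \cite{FGHM}. We prove (Theorem~\ref{t.schemes}) that there is a constant $C$, depending only on $n$, such that
\[
\rho=D\ \text{ if } h>CD,\qquad\quad \rho\ge\frac{\min\{h,D\}}{C},\qquad\quad AV_{X,j}(m)\le C\,h\Big(\frac hD\Big)^{\frac1{n-1}} .
\]
So the naive count can be wrong by a fixed proportion only when $h$ and $D$ are comparable, and even then it is wrong only by a bounded factor. For $n\ge3$ we also prove
\[
AV_{X,j}(m)\le C\Big(\frac ht\Big)^{\frac{n-1}{n-2}},
\]
and for each fixed $j$ this is best possible up to the constant. When $n=3$ it extends to all reduced subschemes the quadratic behavior seen in the formula $AV_{X,0}(t)=\binom{e-1}2-g$, valid for $t\geq e$, for a curve of degree $e$ and arithmetic genus $g$ \cite[Theorem 6.2]{FGHM}.

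As for persistence, suppose that $N$ points of $\PP^n$ impose independent conditions on forms of degree $s$. We show that they admit no unexpected hypersurface of degree $t\ge s+CN^{1/(n-1)}$, whatever the multiplicity. We also determine the regularity of their general projections up to a bounded factor (Corollary~\ref{c.projection}).

These are statements about orders of magnitude. The constants are effective but large, and we do not classify the subschemes which admit unexpected hypersurfaces. The bounds fail for non-reduced schemes (Example~\ref{e.hypotheses}), so they are not formal consequences of Macaulay's theorem or of the stability of generic initial ideals.

Section~\ref{s.background} collects estimates for Hilbert functions. In Section~\ref{s.covers} we cover a finite set by varieties in the cheapest possible way, for a suitable cost, and show that functions on one component of the cover extend to polynomials with little loss of degree. In Section~\ref{s.lifting} we show that, if the finite set is a generic projection, then this component is the projection of a variety which does not depend on the center. Section~\ref{s.finite} proves the main theorem on finite sets, and Section~\ref{s.schemes} gives the consequences above and the examples.

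Several tools are borrowed. The Hilbert function estimates are due to Chardin \cite{Ch} and Chardin--Philippon \cite{CP}. Closures in bounded degree, and the comparison of varieties of different dimensions at different scales, come from the polynomial method \cite{NW, Wa}. Our extension formula is a form of the classical fact that a Jacobian determinant lies in the conductor. Differentiation with respect to the general point is the method of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\section{Background}\label{s.background}

Throughout, $K$ is an algebraically closed field of characteristic zero, $n\ge2$, and $R=K[\PP^n]$.

\begin{notation}
For a nonempty subscheme $X\subset\PP^n$, with saturated ideal $I_X$ and Hilbert function $h_X$, and a general point $P$, set
\[
\adim(X,t,m)=\dim[I_X\cap I_P^m]_t,\qquad \vdim(X,t,m)=\dim[I_X]_t-\binom{m+n-1}{n}.
\]
With $j,h,D,\rho$ as in the introduction we have $\adim=D-\rho$ and $\vdim=D-h$, so $AV_{X,j}(m)=\adim-\vdim=h-\rho$. Since $D$ is the sum of the largest $j+1$ of the $t+1$ numbers $\binom{i+n-1}{n-1}$, $0\le i\le t$,
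\begin{equation}\label{e.D}
(j+1)\,t^{n-1}/n!\ \le\ D\ \le\ (j+1)(2t)^{n-1}.
\end{equation}
\end{notation}

In the rest of this section and in the next we work in $\A^d$, $d\ge2$, with coordinates $y$, over an algebraically closed field $F$ of characteristic zero. Closed sets are reduced, and components are irreducible components.

\begin{notation}
For a closed set $V\subset\A^d$, let $V_k$ be the union of its components of dimension $k$. Let $I(V)_{\le u}$ be the space of polynomials of degree at most $u$ which vanish on $V$. Let $H_V(u)$ be its codimension in $F[y]_{\le u}$, which is the Hilbert function of the projective closure of $V$. Let $V^{(u)}$ be the zero set of $I(V)_{\le u}$. Then $V\subset V^{(v)}\subset V^{(u)}$ for $v\ge u$, and $H_{V^{(u)}}(u)=H_V(u)$.
\end{notation}

\begin{lemma}\label{l.growth}
If $H$ is the Hilbert function of a subscheme of $\PP^d$, then $H(u)/\binom{u+d}{d}$ is non-increasing.
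\end{lemma}

\begin{proof}
Pass to an initial ideal. Each standard monomial $x^\alpha$ of degree $u+1$ gives weight $\alpha_i$ to the standard monomial $x^\alpha/x_i$, for a total of $u+1$. A monomial of degree $u$ receives at most $u+d+1$. Hence $(u+1)H(u+1)\le(u+d+1)H(u)$.
\end{proof}

\begin{theorem}[\cite{Ch}]\label{t.chardin}
If $V$ is reduced of pure dimension $k$, then $H_V(u)\le\deg V\cdot\binom{u+k}{k}$.
\end{theorem}

For polynomials $f_1,\dots,f_r$ of degree at most $u$ in $w=(w_1,\dots,w_r)$, write
\begin{equation}\label{e.bezout}
f_i(w)-f_i(w')=\sum_l a_{il}(w,w')(w_l-w'_l),\qquad \Delta(w,w')=\det(a_{il}),
\end{equation}
with $\deg a_{il}\le u-1$. Then $\deg\Delta\le r(u-1)$, and $\Delta(w,w)$ is the Jacobian determinant. If $z\ne z'$ are common zeros of the $f_i$, then $\Delta(z,z')=0$. The $f_i$ may involve further variables, in which case degrees are total degrees.

The next two lemmas are variants of results in \cite{CP}. We prove them in the form that we need.

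\begin{lemma}\label{l.isolated}
Let $z$ be an isolated point of a subset of $\A^r$ defined by polynomials of degree at most $u$. Then some polynomial of degree at most $r(u-1)$ vanishes on the rest of this set but not at $z$.
\end{lemma}

\begin{proof}
Take $r$ general linear combinations $f_i$ of the defining polynomials, so that $z$ is an isolated zero of $f_1,\dots,f_r$. Let $\mathcal O$ be the local ring of $F[w']/(f_1,\dots,f_r)$ at $z$, and regard $\Delta$ as an element of $F[w]\otimes\mathcal O$. By Wiebe's lemma (\cite{Wi}; see also \cite[\S2.3]{BH}), the determinant $\Delta(z,w')$ generates the socle of $\mathcal O$, so it is not zero. If $z'\ne z$ is another common zero, Cramer's rule gives $\Delta(z',w')(z'_l-w'_l)=0$ in $\mathcal O$ for all $l$. One of the $z'_l-w'_l$ is a unit, so $\Delta(z',w')=0$ in $\mathcal O$. Now apply to $\Delta$ a linear functional on $\mathcal O$ which is nonzero on $\Delta(z,w')$.
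\end{proof}

Let $U\subset\A^d$ have pure dimension $k$, and take general linear coordinates $(\eta,w)$, with $\eta=(\eta_1,\dots,\eta_k)$. If $T$ is the homogenizing variable, then the homogeneous coordinate ring $\bigoplus_i F[U]_{\le i}T^i$ is finite over the polynomial ring $F[T,T\eta]$. Let $\Omega$ be an algebraic closure of $F(\eta)$. The generic fiber $U_\eta\subset\A^{d-k}_\Omega$ consists of $\deg U$ distinct points, each of which is a generic point of a component of $U$.

\begin{lemma}\label{l.lower}
Let $U$ be a union of $k$-dimensional components of a set defined by polynomials of degree at most $u$, where $u\geq 1$. Let $v\ge3du$, and let $\mathcal N\subset I(U)_{\le v}$ be a subspace. Let $U''$ be the union of the components of $U$ along which the differentials of the elements of $\mathcal N$ have rank less than $d-k$. Then the codimension of $\mathcal N$ in $F[y]_{\le v}$ is at least
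\[
(\deg U+\deg U'')\binom{v-3du+k}{k}.
\]
\end{lemma}

\begin{proof}
At each point of $U''_\eta$, some nonzero tangent vector to $\A^{d-k}_\Omega$ is killed by all of $\mathcal N$. So $\mathcal N$ vanishes on a scheme $\Gamma$ of length $\deg U+\deg U''$, supported on $U_\eta$ and of length at most two at each point.

Each $z\in U_\eta$ is isolated in the generic fiber of the given set. Lemma~\ref{l.isolated} gives $p_z\in\Omega[w]$, of degree at most $d(u-1)$, which vanishes at the other points of $U_\eta$ but not at $z$. The polynomials $p_z^2$ and $p_z^2w_l$ span the coordinate ring of $\Gamma$. Hence this ring has an $\Omega$-basis of monomials in $w$ of degree at most $3du$. Their products with the monomials in $\eta$ of degree at most $v-3du$ are linearly independent over $F$ modulo $\mathcal N$.
\end{proof}

\begin{corollary}\label{c.closure}
Let $\gamma=2^d(d+1)!\,(3d+1)^d$. If $V$ has pure dimension $i$ and $u\ge1$, then
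\[
\sum_{k=0}^d u^k\deg\,(V^{(u)})_k\ \le\ \gamma\, u^i\deg V .
\]
\end{corollary}

\begin{proof}
Put $v=(3d+1)u$. Lemmas~\ref{l.lower} and \ref{l.growth} give, for each $k$,
\[
\frac{u^k}{d!}\deg\,(V^{(u)})_k\le H_{V^{(u)}}(v)\le(3d+1)^dH_V(u).
\]
By Theorem~\ref{t.chardin}, $H_V(u)\le(2u)^i\deg V$. Now sum over $k$.
\end{proof}

\section{Minimal covers of finite sets}\label{s.covers}

Put $a=6d\gamma$. Fix a positive integer $u_d$, and define
\[
u_i=a^{3(d-i)}u_d\quad(1\le i\le d),\qquad v_i=a^2u_{i+1}\quad(0\le i<d).
\]
Thus $au_{i+1}<v_i$, and $av_i=u_i$ for $1\le i<d$. Put $\omega_0=1$ and $\omega_k=u_1\cdots u_k$.

\begin{definition}
The \emph{cost} of a closed set $V\subset\A^d$ is $\|V\|=\sum_k\omega_k\deg V_k$. A \emph{minimal cover} of a finite set $W$ is a closed set of least cost containing $W$.
\end{definition}

Minimal covers exist because costs are non-negative integers. Note also that $\|V\cup V'\|\le\|V\|+\|V'\|$. Throughout this section $V$ is a minimal cover of a nonempty finite set $W$, and \emph{we assume that $V\ne\A^d$}.

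We first show that every component of $V$ contains many points of $W$, and then that most components have equations of much lower degree.

\begin{lemma}\label{l.rich}
Let $Y$ be a component of $V$ of dimension $k\ge1$. A polynomial of degree less than $u_k$ which vanishes on $W\cap Y$ vanishes on $Y$.
\end{lemma}

\begin{proof}
Otherwise replace $Y$ by its intersection with the zero set of the polynomial. By B\'ezout's theorem this lowers the cost.
\end{proof}

\begin{lemma}\label{l.almost}
For each $i<d$ there is a closed set $E_i$ with $\|E_i\|\le\frac{5\gamma}{a}\|V_i\|$ such that:
\begin{itemize}
\item[(a)] $V_i^{(v_i)}\subset V_i\cup E_i$;
\item[(b)] at the generic point of each component of $V_i$ not contained in $E_i$, the differentials of the elements of $I(V_i)_{\le v_i}$ have rank $d-i$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $V_i\neq\emptyset$. Let $v$ be either $au_{i+1}$ or $v_i$. Then $u_l\le v/a$ for $l>i$, and $u_l\ge av$ for $l\le i$. Hence $\omega_l\le\omega_iv^{l-i}/a$ for all $l\ne i$. By Corollary~\ref{c.closure}, the components of $V_i^{(v)}$ of dimension other than $i$ have total cost at most $\gamma\|V_i\|/a$. Let $U'$ be the union of these components for both values of $v$, so that $\|U'\|\le2\gamma\|V_i\|/a$.

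Let $U$ be the union of the components of $V_i^{(v_i)}$ not contained in $U'$. Each has dimension $i$ and is also a component of $V_i^{(au_{i+1})}$. Apply Lemma~\ref{l.lower} with $u=au_{i+1}$, $v=v_i=au$ and $\mathcal N=I(V_i)_{\le v_i}$, and let $U''$ be as in that lemma. We have
\[
\binom{v-3du+i}{i}\ge\Big(1-\frac{3d^2}{a}\Big)\binom{v+i}{i},
\]
so comparison with Theorem~\ref{t.chardin} for $V_i$ gives
\begin{equation}\label{e.compare}
\deg U+\deg U''\le(1+6d^2/a)\deg V_i .
\end{equation}

The components of $V_i$ contained in $U'$ have total cost at most $\|U'\|$, since otherwise replacing them by $U'$ would lower the cost of $V$. The remaining components of $V_i$ are components of $U$, and their total degree is at least $(1-2\gamma/a)\deg V_i$. By \eqref{e.compare}, the components of $U$ which either lie in $U''$ or do not lie in $V_i$ have total degree at most $(2\gamma+6d^2)\deg V_i/a$. Let $E_i$ be their union with $U'$. Since $6d^2\le\gamma$, it has the required properties.
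\end{proof}

\begin{definition}
Let $Y\subset\A^d$ be irreducible. A function $\varphi\in F(Y)$ is \emph{integral of degree $s$} if $\varphi T^s$ is integral over $\bigoplus_iF[Y]_{\le i}T^i$.
\end{definition}

These functions form a vector space, which contains $F[Y]_{\le s}$ and grows with $s$. Degrees add under multiplication. Such functions are integral over $F[Y]$, so they are regular at smooth points of $Y$.

\begin{proposition}\label{p.extend}
There are a component $Y$ of $V$, say of dimension $k$, and a function $B:W\to F$, not identically zero and supported at smooth points of $Y$, such that:
\begin{itemize}
\item[(a)] there are $f_1,\dots,f_{d-k}\in I(Y)_{\le v_k}$ with independent differentials at the generic point of $Y$;
\item[(b)] if $\varphi\in F(Y)$ is integral of degree $s$, then $B\varphi$, taken to be zero off the support of $B$, is the restriction to $W$ of a polynomial of degree at most $s+3da^2u_1$.
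\end{itemize}
\end{proposition}

\begin{proof}
Choose $k$ with $\|V_k\|$ maximal, and let $V^\circ$ be the union of the components of $V_k$ not contained in $E_k$. Take general elements $f_1,\dots,f_{d-k}$ of $I(V_k)_{\le v_k}$, and general coordinates $(\eta,w)$ for $V_k$. By Lemma~\ref{l.almost}(b), the determinant $J=\det(\partial f/\partial w)$ vanishes on no component of $V^\circ$. The set $E=V^\circ\cap\{J=0\}$ is empty if $k=0$. Otherwise B\'ezout's theorem gives $\|E\|\le(dv_k/u_k)\|V_k\|=(d/a)\|V_k\|$. In both cases
\[
\|E\|+\sum_{i<d}\|E_i\|\le\frac{d+5d\gamma}{a}\|V_k\|<\|V_k\| .
\]
By minimality, some $z\in W$ lies outside $E$, outside every $E_i$, and outside $V_i$ for every $i\ne k$. So $z$ lies on a component $Y$ of $V^\circ$, and $J(z)\ne0$. This gives (a). By Lemma~\ref{l.almost}(a), $z\notin V_i^{(v_i)}$ for $i\ne k$. Taking a product, we get a polynomial $G$ of degree at most $da^2u_1$ which vanishes on these $V_i$ but not at $z$.

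Let $B$ be $GJ^2$ on $W\cap Y$ and zero elsewhere. Then $B(z)\ne0$, and $Y$ is smooth wherever $J\ne0$.

Let $\varphi$ be integral of degree $s$. Form the determinant \eqref{e.bezout} for $f_1,\dots,f_{d-k}$ in the variables $w$, and expand it as $\Delta=\sum_\alpha w^\alpha\Delta_\alpha(\eta,w')$. Regard each $\Delta_\alpha$ as a function on $Y$, and put
\[
g=\sum_\alpha w^\alpha\,\Tr_{F(Y)/F(\eta)}(\varphi\Delta_\alpha)=\sum_{p\in Y_\eta}\varphi(p)\,\Delta(\eta,w,p).
\]
The function $\varphi\Delta_\alpha$ is integral of degree $s+dv_k-|\alpha|$. Since $F[T,T\eta]$ is integrally closed, its trace is a polynomial in $\eta$ of at most that degree. Thus $g$ is a polynomial of degree at most $s+dv_k$.

Evaluate the second expression for $g$ on the generic fiber of $V_k$, whose points are common zeros of the $f_i$. We find that $g=J\varphi$ on $Y$, and that $g$ vanishes on the other components of $V_k$. Hence $GJg$ restricts to $B\varphi$ on $W$. Its degree is at most $s+3da^2u_1$.
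\end{proof}

\section{Lifting from a generic projection}\label{s.lifting}

Let $d\ge2$ and $r\in\{d-1,d\}$. Let $\lambda_1,\dots,\lambda_r$ be indeterminates, put $\lambda_d=0$ if $r=d-1$, and let $F$ be an algebraic closure of $K(\lambda_1,\dots,\lambda_r)$. Consider the projection
\[
\pi:\A^{d+1}_F\to\A^d_F,\qquad (x_0,\dots,x_d)\mapsto(y_1,\dots,y_d),\qquad y_i=x_i-\lambda_ix_0 .
\]
Its center is the point $P_\lambda=(1:\lambda_1:\dots:\lambda_d)$ of the hyperplane at infinity.

Let $\widehat W\subset\A^{d+1}(K)$ be a nonempty finite set. If $r=d-1$, we assume that $x_0$ is constant on each subset $\widehat W\cap\{x_d=\text{const}\}$. Since $\lambda_1\notin K$, the map $\pi$ is injective on $\widehat W$. We put $W=\pi(\widehat W)$, and write $\hat p$ for the point of $\widehat W$ over $p\in W$.

\begin{lemma}\label{l.lift}
Let $Y\subset\A^d_F$ be irreducible of dimension $k$, with $1\le k<d$. Suppose that $f_1,\dots,f_{d-k}\in I(Y)_{\le v}$ have independent differentials at the generic point of $Y$, and that every polynomial of degree at most $3v$ which vanishes on $W\cap Y$ vanishes on $Y$. Then there is $\varphi\in F(Y)$, integral of degree $1$, such that $\varphi(p)=x_0(\hat p)$ for every $p\in W$ which is a smooth point of $Y$.
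\end{lemma}

\begin{proof}
If $r=d-1$ and $Y$ is a hyperplane $\{y_d=\text{const}\}$, we can take $\varphi$ constant. Exclude this case. Then some $\partial f_l/\partial y_i$ with $i\le r$ is not identically zero on $Y$.

Extend the derivations $\partial/\partial\lambda_1,\dots,\partial/\partial\lambda_r$ to $F$. Their common field of constants is $K$. Let $\delta_1,\dots,\delta_r$ be their extensions to $F[x_0,\dots,x_d]=F[x_0,y]$ which kill $x_0,\dots,x_d$. For $Q\in F[x_0,y]$,
\[
\delta_iQ=Q^{\delta_i}-x_0\,\partial Q/\partial y_i,
\]
where $Q^{\delta_i}$ is obtained by differentiating the coefficients of $Q$ as a polynomial in $x_0,y$. So $\delta_i$ does not raise the total degree, and raises the degree in $x_0$ by at most one. Let $A=\widehat W\cap\pi^{-1}(Y)$. Its points are defined over $K$, so the $\delta_i$ preserve the ideal of $A$.

\emph{Step 1: a lift of $Y$.} For the indices $l,i$ chosen above, write $f_0=\delta_if_l=g_0-x_0g_1$, with $g_0,g_1\in F[y]_{\le v}$. Then $f_0$ vanishes on $A$, and $g_1$ is not identically zero on $Y$. Put $\varphi=g_0/g_1\in F(Y)$. Let $\widehat Y\subset\A^{d+1}_F$ be the closure of the graph $x_0=\varphi$, and let $\mathfrak p$ be its prime ideal.

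Suppose that $Q=Q_0(y)+x_0Q_1(y)+x_0^2Q_2(y)$ has degree at most $v$ and vanishes on $A$. Then $g_1^2Q_0+g_0g_1Q_1+g_0^2Q_2$ has degree at most $3v$ and vanishes on $W\cap Y$, hence on $Y$. Therefore $Q\in\mathfrak p$.

\emph{Step 2: $\widehat Y$ is defined over $K$.} The polynomials $f_0,f_1,\dots,f_{d-k}$ have independent differentials at the generic point of $\widehat Y$, so they generate the maximal ideal of $F[x]_{\mathfrak p}$. By Step 1, their images under $\delta_1,\dots,\delta_r$ lie in $\mathfrak p$. So the derivations preserve this maximal ideal, and hence they preserve $\mathfrak p$. For each $b$, they must then kill the reduced row echelon basis of $\mathfrak p_{\le b}$ with respect to the monomials in $x$. Thus $\mathfrak p$ is generated by polynomials in $K[x]$.

\emph{Step 3: integrality.} The part of the closure of $\widehat Y$ at infinity is defined over $K$ and has dimension $k-1<r$. It cannot contain $P_\lambda$, which has transcendence degree $r$. So $\mathfrak p$ contains a polynomial whose leading form is nonzero at $P_\lambda$. Written in $x_0,y$, it involves $x_0^b$, where $b$ is its total degree. Hence $\varphi$ is integral of degree $1$, and $\pi:\widehat Y\to Y$ is finite and surjective.

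\emph{Step 4: the values of $\varphi$.} Let $p\in W\cap Y$, and suppose that some point of $\widehat Y$ other than $\hat p$ lies over $p$. Let $\Sigma$ be the closure of the projection of $\widehat Y$ from $\hat p$ to the hyperplane at infinity. It is irreducible, defined over $K$, of dimension at most $k\le r$, and it contains $P_\lambda$. This forces $k=r=d-1$ and $\Sigma=\{x_d=0\}$. Then $y_d=x_d$ is constant on $\widehat Y$, which is the excluded case. So $\hat p$ is the only point of $\widehat Y$ over $p$. If $Y$ is smooth at $p$, then $\varphi$ is regular there, and $\varphi(p)=x_0(\hat p)$.
\end{proof}

\begin{proposition}\label{p.core}
There is a constant $C_d$, depending only on $d$, with the following property. Let $t\ge1$, and suppose that no polynomial in $F[y]_{\le t}$ is nonzero at exactly one point of $W$. Then there is a function $B:W\to F$, not identically zero, such that for every $s\ge0$ and $Q\in F[x]_{\le s}$, the function $p\mapsto B(p)Q(\hat p)$ is the restriction of a polynomial in $y$ of degree at most
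\[
s+C_d\,(|W|/t)^{1/(d-1)} .
\]
\end{proposition}

\begin{proof}
Products of linear polynomials show that $|W|>t$. Let $u_d$ be the least integer with $u_d^{d-1}>d\gamma|W|/t$, so that $u_d\le2(d\gamma|W|/t)^{1/(d-1)}$. Let $V$ be a minimal cover of $W$ for this choice of $u_d$.

Put $t_0=\lfloor t/d\rfloor+1$. We claim that $\|V\|\le\gamma|W|u_1/t_0$. If $u_1>t_0$, this follows from $\|V\|\le|W|$. Suppose that $u_1\le t_0$. By Lemma~\ref{l.isolated} and the hypothesis, no point of $W$ is isolated in $W^{(t_0)}$. So the components of $W^{(t_0)}$ of positive dimension cover $W$. For $k\ge1$ we have $\omega_k\le(u_1/t_0)\,t_0^k$, and the claim follows from Corollary~\ref{c.closure}. Therefore
\[
\|V\|\le d\gamma|W|u_1/t<u_1u_d^{d-1}\le\omega_d,
\]
and $V\ne\A^d$.

Take $Y$, $k$ and $B$ from Proposition~\ref{p.extend}. There is $\varphi\in F(Y)$, integral of degree $1$, with $\varphi(p)=x_0(\hat p)$ on the support of $B$. This is trivial if $k=0$. If $k\ge1$ it follows from Lemmas~\ref{l.rich} and \ref{l.lift}, because $3v_k<u_k$. The function
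\[
Q(\varphi,\ y_1+\lambda_1\varphi,\ \dots,\ y_d+\lambda_d\varphi)
\]
is then integral of degree $s$, and takes the value $Q(\hat p)$ at each point $p$ of the support of $B$. Apply Proposition~\ref{p.extend}(b), noting that $3da^2u_1=3da^{3d-1}u_d$.
\end{proof}

\section{Finite sets of points in $\PP^n$}\label{s.finite}

We can now prove our main result.

\begin{theorem}\label{t.main}
For each $n\ge2$ there is a constant $c=c(n)\in(0,1]$ with the following property. Let $Z\subset\PP^n$ be a finite set which imposes independent conditions on forms of degree $s$. Let $t>s$, $1\le m\le t$ and $j=t-m$. Suppose that
\begin{itemize}
\item[(a)] $n\ge3$ and $|Z|\le c\,t\,(t-s)^{n-2}$, or
\item[(b)] $|Z|\le c\,(j+1)(t-s)^{n-1}$.
\end{itemize}
Then $Z$ imposes independent conditions on $[I_P^m]_t$ for a general point $P$. In particular, $Z$ admits no unexpected hypersurface of degree $t$ for multiplicity $m$.
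\end{theorem}

\begin{proof}
Choose an affine chart containing $Z$, with coordinates $x_0,\dots,x_{n-1}$, such that $x_0$ vanishes at no point of $Z$. Let $F$ be as in Section~\ref{s.lifting}, with $r=n-1$, and let $P$ be the point at infinity in the direction $(1,\lambda_1,\dots,\lambda_{n-1})$. Independence is an open condition on $P$, defined over $K$, so it suffices to prove it for this $F$-point.

Put $y_i=x_i-\lambda_ix_0$ and $y=(y_1,\dots,y_{n-1})$. Then $[I_P^m]_t$ is identified with the space $M$ of polynomials in $F[x_0,y]$ of total degree at most $t$ and of degree at most $j$ in $x_0$. If the conditions are dependent, there are a nonempty subset $Z'\subset Z$ and nonzero elements $b_z\in F$ with
\begin{equation}\label{e.relation}
\sum_{z\in Z'}b_z\,g(z)=0\qquad\text{for all } g\in M .
\end{equation}
We will contradict this by finding an element of $M$ which is nonzero at exactly one point of $Z'$. For $z\in Z$, let $Q_z$ be a polynomial of degree at most $s$ which is $1$ at $z$ and $0$ on the rest of $Z$.

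(a) Take $d=r=n-1$ and $\widehat W=Z'$. Since $F[y]_{\le t}\subset M$, relation \eqref{e.relation} gives the hypothesis of Proposition~\ref{p.core}. If $c$ is small enough, then $C_d(|Z|/t)^{1/(n-2)}\le t-s$. Choose $z\in Z'$ with $B(\pi(z))\ne0$. Then $BQ_z$ is the restriction of an element of $F[y]_{\le t}$, and is nonzero only at $z$.

(b) Put $q=\lfloor t/(j+1)\rfloor+1$, so that $t<q(j+1)\le2t$. Take $d=n$ and $r=n-1$, write $\xi$ for the extra coordinate $x_n=y_n$, and let
\[
\widehat W=\{(z,\xi)\ :\ z\in Z',\ \xi^q=x_0(z)\}.
\]
This set has $q|Z'|$ points, and on it $x_0$ is determined by $\xi$, as Section~\ref{s.lifting} requires.

Consider a monomial $\xi^ly^\alpha$ of degree at most $t$. Its sum over the $q$ points above $z$ is zero unless $l=qi$ for some $i$. In that case $i\le j$, and the sum is the value at $z$ of $qx_0^iy^\alpha\in M$. So \eqref{e.relation} gives $\sum_{(z,\xi)\in\widehat W}b_z\,g(y(z),\xi)=0$ for all $g\in F[y,\xi]_{\le t}$, and Proposition~\ref{p.core} applies.

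We have $|\widehat W|/t\le2|Z|/(j+1)$. So if $c$ is small enough, the loss of degree in the proposition is at most $t-s$. Choose $z\in Z'$ such that $B$ is nonzero at some point above $z$. Applying the proposition to $Q_z$, we get $g\in F[y,\xi]_{\le t}$ which is nonzero at that point and vanishes at all points of $\widehat W$ not above $z$. Write
\[
g=\sum_{l=0}^{q-1}\xi^l\,g_l(\xi^q,y).
\]
Each $g_l(x_0,y)$ lies in $M$, because $q(j+1)>t$. For $z'\in Z'\setminus\{z\}$, the polynomial $\sum_l\xi^lg_l(z')$ has degree less than $q$ and has $q$ distinct roots, so every $g_l(z')$ is zero. Some $g_l(z)$ is not zero, and this $g_l$ is the required element of $M$.
\end{proof}

For a nonempty finite set $Z$, let $\tau(Z)$ be the least degree in which it imposes independent conditions. Thus $\tau(Z)+1$ is the Castelnuovo--Mumford regularity of $I_Z$.

\begin{corollary}\label{c.projection}
There is a constant $C=C(n)$ such that the following hold for every set $Z$ of $N\geq 1$ points in $\PP^n$.
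\begin{itemize}
\item[(a)] $Z$ admits no unexpected hypersurface of degree $t\ge\tau(Z)+CN^{1/(n-1)}$, for any multiplicity.
\item[(b)] If $\overline Z$ is a general projection of $Z$ to $\PP^k$, where $2\le k<n$, then
\[
\max\{\tau(Z),\,N^{1/k}-1\}\ \le\ \tau(\overline Z)\ \le\ \tau(Z)+CN^{1/k}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{t.main}(b). The forms in $[I_P^t]_t$ are the pullbacks of the forms of degree $t$ under projection from $P$. So the case $j=0$ gives the upper bound in (b) for $k=n-1$, and the general case follows by projecting from one point at a time. For the lower bound, forms on $\PP^k$ pull back to forms of the same degree, and those of degree $t$ form a space of dimension at most $(t+1)^k$.
\end{proof}

\section{Reduced subschemes and the size of the $AV$ sequence}\label{s.schemes}

A reduced subscheme $X$ contains $h_X(s)$ points which impose independent conditions in degree $s$. Applying Theorem~\ref{t.main} to subsets of these points, we get, for $0\le s<t$,
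\begin{align}
\rho&\ge\min\{h_X(s),\ \lfloor c\,(j+1)(t-s)^{n-1}\rfloor\},\label{e.rho1}\\
\rho&\ge\min\{h_X(s),\ \lfloor c\,t\,(t-s)^{n-2}\rfloor\}\qquad(n\ge3).\label{e.rho2}
\end{align}

\begin{theorem}\label{t.schemes}
There is a constant $C=C(n)$ with the following property. Let $X\subset\PP^n$ be a nonempty reduced subscheme, let $t\ge m\ge1$, and put $j=t-m$, $h=h_X(t)$ and $D=\dim[I_P^m]_t$. Then:
\begin{itemize}
\item[(a)] if $h>CD$, then $\adim(X,t,m)=0$;
\item[(b)] $X$ imposes at least $\min\{h,D\}/C$ conditions on $[I_P^m]_t$;
\item[(c)] $AV_{X,j}(m)\le C\,h\,(h/D)^{1/(n-1)}$;
\item[(d)] if $n\ge3$, then $AV_{X,j}(m)\le C\,(h/t)^{(n-1)/(n-2)}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that $0\ne f\in[I_X\cap I_P^m]_t$, and let $b\ge2$ be an integer. The space $f\cdot[I_P^{(b-1)m}]_{(b-1)t}$ lies in $[I_X\cap I_P^{bm}]_{bt}$. So the number of conditions imposed by $X$ on $[I_P^{bm}]_{bt}$ is at most
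\[
\sum_{i=0}^{bj}\binom{bt-i+n-1}{n-1}-\sum_{i=0}^{(b-1)j}\binom{(b-1)t-i+n-1}{n-1}\ \le\ 3(bj+1)\,t\,(2bt)^{n-2}.
\]
Here we have bounded the difference of two terms with the same index by $t(2bt)^{n-2}$, and each of the $j$ remaining terms by $(2bt)^{n-1}$. On the other hand, \eqref{e.rho1} for the pair $(bt,bm)$, with $s=t$, shows that this number is at least
\[
\min\{h,\ \lfloor c\,(bj+1)(b-1)^{n-1}t^{n-1}\rfloor\}.
\]
Fix $b=b(n)$ with $c(b-1)^{n-1}\ge3(2b)^{n-2}+1$. Then the minimum must be $h$, so $h\le3b(2b)^{n-2}(j+1)t^{n-1}$. Now use \eqref{e.D}.

(b) Take $s=\lfloor t/2\rfloor$ in \eqref{e.rho1}. Lemma~\ref{l.growth} gives $h_X(s)\ge2^{-n}h$. The claim follows from \eqref{e.D} and the fact that $\rho\ge1$.

(c), (d) Any set of at most $t+1$ points imposes independent conditions on $[I_P^t]_t$, as one sees using products of linear forms vanishing at $P$. So $AV_{X,j}(m)=0$ if $h\le t$, and we may assume that $h>t\ge j+1$. Put
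\[
u=\Big\lceil\Big(\frac{h}{c(j+1)}\Big)^{\frac1{n-1}}\Big\rceil\ \text{ for (c)},\qquad
u=\Big\lceil\Big(\frac{h}{ct}\Big)^{\frac1{n-2}}\Big\rceil\ \text{ for (d)}.
\]
If $u\le t$, then \eqref{e.rho1} or \eqref{e.rho2} gives $\rho\ge h_X(t-u)$. By Lemma~\ref{l.growth},
\[
AV_{X,j}(m)\le h_X(t)-h_X(t-u)\le nhu/t .
\]
If $u>t$, then $AV_{X,j}(m)\le h\le nhu/t$ as well. The numbers rounded up to define $u$ exceed $1$, so rounding at most doubles them. This proves (d) and, by \eqref{e.D}, also (c).
\end{proof}

Let $\alpha$ be the initial degree of $I_X$. By \cite[Corollary 3.5]{FGHM}, an unexpected hypersurface forces $\alpha\ge j+2$. We obtain a bound in the other direction.

\begin{corollary}
If $X\subset\PP^n$ is reduced and $\adim(X,t,t-j)>0$, then $\alpha^n\le C'(j+1)t^{n-1}$, where $C'$ depends only on $n$. In particular, if the projection of $X$ from a general point lies on a hypersurface of degree $t$, then $X$ lies on a hypersurface of degree at most $(C't^{n-1})^{1/n}$.
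\end{corollary}

\begin{proof}
We have $\alpha\le t$, so $\alpha^n/n!\le h_X(\alpha-1)\le h_X(t)\le CD$. Now use \eqref{e.D}.
\end{proof}

A set of $D-1$ general points shows that this corollary and Theorem~\ref{t.schemes}(a) are sharp up to the constants.

\begin{remark}
Let $\ell_1,\dots,\ell_N$ be linear forms dual to the points of a finite set $Z$, let $A=R/(\ell_1^t,\dots,\ell_N^t)$, and let $L$ be a general linear form. By inverse systems \cite{EI}, the map $\times L^{j+1}:[A]_{m-1}\to[A]_t$ has cokernel of dimension $\adim(Z,t,m)$, and hence kernel of dimension $AV_{Z,j}(m)$. By Theorem~\ref{t.schemes}(a), whenever this map fails to have maximal rank, its kernel has dimension $O((j+1)t^{n-1})$, although its source has dimension $\binom{m-1+n}{n}$.
\end{remark}

\begin{example}\label{e.sharp}
Fix $n\ge3$ and $j\ge0$. We show that Theorems~\ref{t.schemes}(d) and \ref{t.main}(a) are sharp up to constants depending on $n$ and $j$. Let $X$ be a union of $e$ lines through one point, with general directions. Assume that $e$ is large in terms of $n$ and $j$, and that $e\le t^{n-2}/(2\cdot n!)$. Then $et/2\le h\le2et\le D$.

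Choose affine coordinates centered at the common point, with $P$ at infinity in the direction of the $x_0$-axis. The ideal of $X$ is homogeneous in these coordinates, so we can count conditions separately in each degree $i\le t$. The lines impose $\min\{e,\binom{i+n-1}{n-1}\}$ conditions on all homogeneous polynomials of degree $i$. They impose at most $(j+1)(i+1)^{n-2}$ conditions on those of degree at most $j$ in $x_0$. So each $i$ with
\[
\big((n-1)!\,e\big)^{\frac1{n-1}}\le i\le\Big(\frac{e}{2j+2}\Big)^{\frac1{n-2}}-1
\]
contributes at least $e/2$ to $h-\rho$. Hence, for some $c'=c'(n,j)>0$,
\[
AV_{X,j}(m)\ge c'e^{\frac{n-1}{n-2}}\ge c'\Big(\frac h{2t}\Big)^{\frac{n-1}{n-2}},
\]
and $X$ admits an unexpected hypersurface. The same holds for any finite subset of $X$ with the same ideal in degree $t$.

Now take $t-s=\lfloor c'e^{1/(n-2)}/2\rfloor$. Then $h_X(s)\ge h-e(t-s)>\rho$. So $X$ contains a set of $h_X(s)=O(t(t-s)^{n-2})$ points which imposes independent conditions in degree $s$, but not on $[I_P^m]_t$.

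We do not know the optimal dependence on $j$ when $j$ grows with $t$. This example suggests that both hypotheses of Theorem~\ref{t.main} could be replaced by $|Z|\le c\,(j+1)\,t\,(t-s)^{n-2}$, but we have not proved this.
\end{example}

\begin{example}\label{e.hypotheses}
Neither reducedness nor the assumption on the characteristic can be dropped.
\begin{itemize}
\item[(a)] (\emph{$X$ is not reduced.}) A fat point $X$ of multiplicity $t$ lies on a cone of degree $t$ with vertex $P$, namely a union of $t$ hyperplanes through both points. But $h=\binom{t+n-1}{n}$ and $D=\binom{t+n-1}{n-1}$, so $h/D=t/n$ is unbounded.
\item[(b)] (\emph{Positive characteristic}; compare \cite{Ke}.) Let $X=\PP^3(\mathbb F_q)$, and write $x^{[q]}$ for the vector of $q$-th powers of the coordinates of $x$. For general $P$, the form $\det(x,x^{[q]},P,P^{[q]})$ defines a cone of degree $t=q+1$ with vertex $P$ which contains $X$. No nonzero form of degree $q$ vanishes on $X$, so $h\ge\binom{q+3}3$, while $D=\binom{q+3}2$. Again $h/D$ is unbounded.
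\end{itemize}
\end{example}

\end{document}
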